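# Multiply excited ferromagnetic spin-chain as a branching family of kicked rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical limit of the XXZ spin-chain kicked by a parabolic magnetic field, for any number of spin-flips and any anisotropy $\Delta\ge1$. Each bound state of $m$ flips moves as a kicked rotor. At each kick it may split into smaller rotors, with probabilities that we obtain exactly. We prove that the fragments then evolve independently and do not recombine. The survival probability has a closed product form. It reveals accelerator modes which carry any number of flips along the chain without loss, even at the isotropic point.

## I. Introduction

The quantum kicked rotor (QKR) is the standard model for comparing quantum dynamics with classical chaos [1], and much current work concerns its interacting versions [2]. Spin-chains provide a natural setting for these. Boness, Bose and Monteiro [3] showed that one flipped spin in a Heisenberg ferromagnet, pulsed by a parabolic field, evolves as a QKR.

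Boness, Kudo and Monteiro [4] then considered two flips. They argued, from the dispersion relations and from numerics, that the system is approximately a pair of coupled rotors. The correspondence is exact for $\Delta=0$. For $\Delta\gg1$ they found that the bound pair behaves approximately as one rotor. They did not calculate the transitions which the kick induces between bound and scattering states. A sequel on sinusoidal driving [5] assumed such transitions to be negligible and left larger numbers of flips as an open question. Magnon bound states have since been studied in quenches and collisions [6] and observed with cold atoms [7]. We know of no controlled derivation of the rotor picture for interacting flips at finite $\Delta$.

In this work we give one for $M$ flips and every $\Delta\ge1$. The classical limit turns out to be a *branching process*, in which the number of rotors can only grow. For $M=2$ this replaces the analogy of Ref. [4] by an exact statement, with no expansion in $1/\Delta$. Ref. [4] has no counterpart for $M\ge3$.

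We build on two established tools. The first is the completeness of the Bethe states of the infinite chain, due to Babbitt and Thomas for $\Delta=1$ [8] and to Babbitt and Gutkin for the XXZ chain [9]. The second is the theory of semiclassical measures [10], which has also been used to derive random transitions between levels in molecular dynamics [11].

Section II fixes the model. Section III states the correspondence and works out its consequences, and Section IV applies it to the transport of spin-flips. The correspondence is proved in Appendix A. Appendix B derives the completeness relation in the form that we need.

## II. The kicked spin-chain and its one-particle image

On the infinite chain the basis states are labeled by the positions $n=(n_1<\dots<n_M)$ of the flips. Up to a constant, the XXZ Hamiltonian with $J>0$ is

$$(H\psi)(n)=J\Delta\,W(n)\,\psi(n)-\frac J2\sum_{n'\sim n}\psi(n').\tag{1}$$

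Here $W(n)$ counts the blocks of adjacent flips, and $n'$ differs from $n$ by one hop of one flip. One period of the kicked chain is given, up to a phase, by

$$U=Ve^{-iTH},\qquad V=\exp\Big[-\frac{i\epsilon}{2}\sum_{j=1}^M(n_j-n_0)^2\Big],\tag{2}$$

where $\epsilon$ is the field amplitude, called $B_Q$ in Ref. [4]. It acts as Planck's constant. The classical limit is $\epsilon\to0$ with $K=JT\epsilon>0$, $\Delta$ and $n_0$ fixed.

A single flip with wavenumber $k$ and scaled position $x=\epsilon(n-n_0)$ then follows the standard map [3],

$$x'=x+K\sin k,\qquad k'=k-x'.\tag{3}$$

All wavenumbers are taken modulo $2\pi$.

## III. Many spin excitations

### A. Droplets and Bethe states

Write $\Delta=\cosh\eta$ and $[j]=\sinh j\eta/\sinh\eta$. At $\Delta=1$ such ratios mean their limits, so $[j]=j$. For $0\le j\le m$ define

$$w_j(k)=\frac{[m-j]\,e^{ik}+[j]}{[m]},\qquad 1-|w_j|^2=\frac{2[j][m-j](\cosh m\eta-\cos k)}{[m]^2}.\tag{4}$$

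The bound state of $m$ flips, or *droplet* [12], and its energy are

$$\phi_{m,k}(n)=e^{ikn_1}\prod_{j=1}^{m-1}\sqrt{1-|w_j|^2}\;w_j^{\,n_{j+1}-n_j-1},\qquad E_m(k)=J\,\frac{\cosh m\eta-\cos k}{[m]}.\tag{5}$$

A magnon is a droplet with $m=1$. The Bethe roots of a droplet are $\xi_j=w_{j-1}/w_j$, for $1\le j\le m$.

We call $d=(0,n_2-n_1,\dots,n_m-n_1)$ the *shape* of $n$, and put $|d|=\sum_jd_j$. For $k\neq0$, summing geometric series gives $\sum_d|\phi_{m,k}(d)|^2=1$.

A general Bethe state contains $r$ droplets, with sizes $\mathbf m=(m_1,\dots,m_r)$ adding up to $M$ and momenta $\mathbf k=(k_1,\dots,k_r)$. We call $\mathbf k$ *regular* if the rapidities

$$\lambda_a=\frac{\tanh(m_a\eta/2)}{\tanh(\eta/2)}\cot\frac{k_a}{2}$$

are finite and distinct. Put

$$f(\xi,\xi')=\frac{1+\xi\xi'-2\Delta\xi}{\xi'-\xi},\qquad C_{ab}=\prod_{\xi\in a,\ \xi'\in b}f(\xi,\xi'),\tag{6}$$

where the product runs over the roots of two different droplets $a$ and $b$. On the regular set each of these factors is continuous and nonzero (Appendix B).

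A *shuffle* distributes the $M$ flips among the droplets, giving $m_a$ flips to droplet $a$. Their positions form a configuration $n^a$, and they carry the roots of that droplet in order from left to right. If $\xi^{(i)}$ is the root carried by flip $i$, the Bethe state is

$$\Psi_{\mathbf m,\mathbf k}(n)=\prod_{a<b}|C_{ab}|^{-1}\sum_{\rm shuffles}\ {\prod_{i<j}}'f(\xi^{(i)},\xi^{(j)})\prod_a\phi_{m_a,k_a}(n^a).\tag{7}$$

The prime restricts the product to flips in different droplets. This state has energy $\sum_aE_{m_a}(k_a)$ and is unchanged by relabeling the droplets.

For every total momentum $\kappa$ these states are complete:

$$\sum_{\mathbf m}\frac1{r!}\int_{\sum k_a=\kappa}\Psi_{\mathbf m,\mathbf k}(d)\,\overline{\Psi_{\mathbf m,\mathbf k}(d')}=\delta_{dd'}.\tag{8}$$

The sum runs over ordered lists of all lengths $r$. Momentum integrals always use the uniform measure of total mass one. By (8), the Bethe transform

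$$(\mathcal B\psi)_{\mathbf m}(\mathbf k)=\sum_n\overline{\Psi_{\mathbf m,\mathbf k}(n)}\,\psi(n)$$

is an isometry for the norm $\sum_{\mathbf m}\frac1{r!}\int|F_{\mathbf m}|^2$. It turns $H$ into multiplication by the energy.

### B. Correspondence with a branching family of rotors

A classical state is a list of droplets $(m_a,x_a,k_a)$. In one period each droplet, independently of the others, undergoes two steps.

*Flight.* It moves from $x$ to $x+(K/[m])\sin k$.

*Kick.* A droplet now at $(m,x,k)$ is replaced by $r'\ge1$ droplets at the same $x$. Their sizes $\mathbf m'$ add up to $m$, and their momenta $\mathbf k'$ add up to $k-mx$. The probability density of this outcome is $|A|^2/r'!$, where

$$A(\mathbf m',\mathbf k'\,|\,m,x,k)=\sum_d\overline{\Psi_{\mathbf m',\mathbf k'}(d)}\;e^{-ix|d|}\,\phi_{m,k}(d).\tag{9}$$

By (8), the probabilities add up to one. Each shuffle contributes a product of geometric series to (9), so $A$ is an explicit finite sum.

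Until it splits, a droplet follows a standard map in the variables $(mx,k)$. Its stochasticity parameter and Planck's constant are

$$K_m=\frac{mK}{[m]},\qquad \tau_m=m\epsilon.\tag{10}$$

For $m=2$ these are the values $K/\Delta$ and $2B_Q$ which Ref. [4] obtained for $\Delta\gg1$.

To compare this process with the quantum evolution, let $\hat x_a=\epsilon(i\partial_{k_a}-n_0)$. Normalized states $\psi_\epsilon$ have the *classical limit* $\nu=(\nu_{\mathbf m})$ if $\nu$ is a probability measure on lists of droplets and $F=\mathcal B\psi_\epsilon$ satisfies

$$\frac1{r!}\langle F_{\mathbf m},g(\hat{\mathbf x})\,g'(\mathbf k)F_{\mathbf m}\rangle\to\int gg'\,d\nu_{\mathbf m}\qquad(\epsilon\to0)\tag{11}$$

for all continuous $g,g'$ of compact support.

A list is *separated* if its momenta are regular and its positions are distinct. An initial measure $\nu_0$ is *admissible* if the process started from it is, with probability one, separated just before every kick. We write $\nu_t$ for the law of the process after $t$ periods.

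**Theorem.** *Let $M\ge1$, $\Delta\ge1$ and $K>0$.*

*(i) If $\psi_\epsilon$ has an admissible classical limit $\nu_0$, then $U^t\psi_\epsilon$ has the classical limit $\nu_t$ for every integer $t\ge1$. The joint distribution of the scaled flip positions $\epsilon(n_j-n_0)$ converges weakly to that of the droplet positions, with $x_a$ counted $m_a$ times.*

*(ii) For each $\mathbf m$, almost every initial point $(\mathbf x,\mathbf k)$ is admissible. So is $(\mathbf 0,\mathbf k)$ for almost every $\mathbf k$.*

The proof is given in Appendix A. Part (ii) covers wavepackets at almost every point of phase space, and all initial measures with a density. It also covers *every* state that does not depend on $\epsilon$, because such a state has a classical limit with $\mathbf x=\mathbf 0$ and momentum density $|(\mathcal B\psi)_{\mathbf m}|^2/r!$. The state $|n_0,n_0+1\rangle$ studied in Ref. [4] is an example.

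Droplets do collide during the flights. They pass through one another with phase shifts, and these do not affect the limit.

### C. Survival of a bound state

For $r'=1$ we insert $|d|=\sum_j(m-j)(d_{j+1}-d_j)$ into (9) and sum over each gap. The probability that a droplet survives a kick is

$$S_m(x,k)=\prod_{j=1}^{m-1}\frac{\big(1-|w_j(k)|^2\big)\big(1-|w_j(k-mx)|^2\big)}{\big|1-e^{-i(m-j)x}\,w_j(k)\,\overline{w_j(k-mx)}\big|^2}.\tag{12}$$

Since fragments do not recombine, the weight of $U^t\psi_\epsilon$ in the band of $M$-flip bound states tends to

$$\int\prod_{i=1}^tS_M(x_i,k_{i-1})\;d\nu_{0,(M)}(x_0,k_0).\tag{13}$$

Here $(x_i,k_i)$ is the orbit of the unsplit droplet, and $\nu_{0,(M)}$ is the one-droplet part of $\nu_0$. The bound component is therefore a kicked rotor with a known absorption at each point of phase space.

No finite $\Delta$ protects a typical droplet forever. To see this, start the process from one droplet whose position and momentum have a joint density. For $m\ge2$, the equality $S_m=1$ requires $|w_j(k)|=|w_j(k-mx)|$. By (4) this means $\cos k=\cos(k-mx)$, so $S_m<1$ almost everywhere.

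Both $S_m$ and the area-preserving rotor map are well defined with $x$ taken modulo $2\pi$. By Poincaré recurrence, almost every orbit returns infinitely often to some set $\{S_m<1-\delta\}$ with $\delta>0$. The product in (13) therefore tends to zero as $t\to\infty$. Each fragment again has a joint density, so the argument repeats. With probability one, the process ends with $M$ independent magnon rotors.

### D. Two flips

For $m=2$ we have $w_1=e^{ik/2}\cos(k/2)/\Delta$. Set $\gamma=\cos(k/2)/\Delta$ and $\gamma'=\cos(k/2-x)/\Delta$. Then (12) becomes

$$1-S_2=\Big(\frac{\gamma-\gamma'}{1-\gamma\gamma'}\Big)^2.\tag{14}$$

When the pair breaks, the magnons have momenta $k/2-x\pm p$, with $0<p<\pi$. Remove the center of mass phase, and let $g=n_2-n_1$. The kicked pair then has the wavefunction $\sqrt{1-\gamma^2}\,\gamma^{g-1}$. Up to a phase, (7) reduces to

$$\frac{2\,[\sin p(g-1)-\gamma'\sin pg]}{|1-\gamma'e^{ip}|}.$$

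Using $\sum_{g\ge1}\gamma^{g-1}\sin pg=\sin p/|1-\gamma e^{ip}|^2$, we find the distribution of the fragments:

$$dP=\frac2\pi\,\frac{(1-\gamma^2)(\gamma-\gamma')^2\sin^2p}{|1-\gamma e^{ip}|^4\,|1-\gamma'e^{ip}|^2}\,dp.\tag{15}$$

This identifies the classical meaning of the coupling proposed in Ref. [4]. The term $\cos(k_1+k_2)$ exerts no force between two magnon rotors. It is the potential of a third rotor, which decays irreversibly into the other two according to (14) and (15).

The separation of the energy bands at $\Delta=2$ leaves no mark on (14). The kick is sudden, so the loss depends only on wavefunction overlaps, and it is of order $\Delta^{-2}$ for large $\Delta$.

### E. Bound state QKRs away from the classical limit

For large $\Delta$ the rotor picture can also be controlled at any $\epsilon$. Let $I$ map a site $|X\rangle$ to the block $|X,X+1,\dots,X+M-1\rangle$. Let $R$ be the QKR propagator

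$$\langle X|R|X'\rangle=e^{-\frac{iM\epsilon}{2}\left(X-n_0+\frac{M-1}2\right)^2}\;i^{X-X'}J_{X-X'}\Big(\frac{JT}{[M]}\Big),$$

where $J_l$ is a Bessel function. For $\Delta>1$ there is a constant phase $\theta$ such that, for all $t\ge0$,

$$\big\|U^tI-e^{i\theta t}IR^t\big\|\le\frac{2\sqrt2\;t}{\sqrt{\Delta^2-1}}.\tag{16}$$

The bound is independent of $M$, $JT$ and $\epsilon$. For $M=2$ it supplies an error estimate for the approximate propagator of Ref. [4].

To prove it, let $I_b$ be the isometry which sends $e^{ikX}$ to $\phi_{M,k}$. Equation (4) gives $|w_j|\le e^{-j\eta}+e^{-(M-j)\eta}$. Hence

$$\|I_b-I\|^2=2\sup_k\Big(1-\prod_{j=1}^{M-1}\sqrt{1-|w_j|^2}\Big)\le2\sup_k\sum_{j=1}^{M-1}|w_j|^2\le\frac{8}{e^{2\eta}-1}\le\frac{2}{\Delta^2-1}.$$

The flight intertwines exactly with $I_b$, since $e^{-iTH}I_b=I_be^{-iTE_M}$. The kick intertwines exactly with $I$, since on a block it equals the quadratic phase in $R$ up to a constant. One period therefore costs at most $2\|I_b-I\|$. Summing over $t$ periods gives (16).

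## IV. Controlling the transport of bound spin-flips

The rotor (10) has an accelerator mode of order $j\ge1$ when $K_m\sin k_*=2\pi j$ has a solution $k_*$. Starting from $x=0$, the orbit is

$$x_t=\frac{2\pi jt}{m},\qquad k_t=k_*.\tag{17}$$

The linearized map has trace $2-K_m\cos k_*$, so the orbit is linearly stable for $0<K_m\cos k_*<4$.

The losses on this orbit depend on the arithmetic of $j$ and $m$. Equation (12) gives $S_m=1$ whenever $x$ is a multiple of $2\pi$. Hence *the mode is lossless if $m$ divides $j$*. The droplet then never splits and $k_*\neq0$, so the initial point is admissible.

Take $m=M$, choose an integer $\ell\ge1$ with $K>2\pi\ell[M]$, and set $\sin k_*=2\pi\ell[M]/K$. Prepare a Gaussian packet of the states $\phi_{M,k}$, centered at $n_0$, with momentum $k_*$ and a width of $\epsilon^{-1/2}$ sites. By the theorem, after any fixed number $t$ of periods all $M$ flips are still bound and have traveled $(2\pi\ell t+o(1))/\epsilon$ sites, with probability tending to one as $\epsilon\to0$. This holds for every $M$ and does not require strong binding. It is true even at $\Delta=1$.

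If $m$ does not divide $j$, the losses are periodic in time. For a pair with $j$ odd, every even kick is lossless. Every odd kick has $\gamma'=-\gamma$, so

$$S_2=\Big(\frac{\Delta^2-\cos^2(k_*/2)}{\Delta^2+\cos^2(k_*/2)}\Big)^2.\tag{18}$$

The values $K=13$ and $\Delta=2$ used in Ref. [4] give $j=1$ and $\cos k_*\approx0.256$. Equation (18) then predicts a survival probability of about $0.53$ at each odd kick. For $K=13$ and $\Delta=1$ the stable mode has $j=2$ and is lossless. The rapid decay reported there at $B_Q=0.1$ is therefore not due to splitting on the central orbit.

The flips can also be separated on demand. At $\Delta=1$, fix $x$ with $mx\notin2\pi\mathbb Z$ and let $k\to0$. For $m\ge2$ the numerators in (12) vanish while the denominators do not. A single kick then breaks the droplet with probability arbitrarily close to one.

## V. Conclusions

For any number of flips and any $\Delta\ge1$, the classical limit of the kicked XXZ chain is a family of independent kicked rotors which split at the kicks. We have found their parameters and splitting probabilities, and a set of orbits on which no splitting occurs.

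The theorem concerns a fixed number of periods as $\epsilon\to0$, and it gives no rate of convergence. It does not cover $|\Delta|<1$. Nor does it decide whether interacting flips localize at long times and fixed $\epsilon$. The localization theorems for kicked rotors known to us concern a single rotor [13].

## Appendix A: Time evolution in the classical limit

### 1. Semiclassical measures

We use the following standard facts [10]. A continuous, compactly supported function $g(\mathbf x,\mathbf k)$ has a quantization $\mathrm{Op}(g)$ of norm at most $\sup|g|$. Up to errors that vanish in norm as $\epsilon\to0$, this quantization is multiplicative and agrees with the operators in (11).

Bounded families $F,F'$ of square-integrable functions of $\mathbf k$ have, along a subsequence, a joint measure defined by $\lim\langle F,\mathrm{Op}(g)F'\rangle$. The measure of $F$ is the case $F'=F$.

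(a) If $F$ has measure $\mu$, then $\mathrm{Op}(g)F$ and $\mathrm{Op}(g')F$ have joint measure $\bar gg'\mu$.

(b) Families with mutually singular measures have zero joint measure.

(c) Multiplication by $e^{-iS(\mathbf k)/\epsilon}$, with $S$ real, smooth and periodic, transports measures by $\mathbf x\to\mathbf x+\nabla S$. The operator $e^{-im\hat x_a^2/2\epsilon}$ transports them by $k_a\to k_a-mx_a$.

We need one further observation. Let $\alpha$ map $\{1,\dots,r'\}$ onto $\{1,\dots,r\}$, and put $\kappa^\alpha_a=\sum_{\alpha(b)=a}k'_b$. The substitution $F(\mathbf k)\mapsto F(\boldsymbol\kappa^\alpha)$ is an isometry which turns $\hat x_{\alpha(b)}$ into $\hat x'_b$. Between two substituted functions, a function of $\mathbf k'$ acts as its average at fixed $\boldsymbol\kappa^\alpha$. This gives:

(d) The substitution lifts joint measures by setting $x'_b=x_{\alpha(b)}$ and distributing $\mathbf k'$ uniformly at fixed $\boldsymbol\kappa^\alpha$.

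Since $\epsilon TE_m(k)=\text{const}-(K/[m])\cos k$, fact (c) proves the flight rule.

For the kick, suppose that $\psi=\psi_\epsilon$ has a classical limit $\nu$ carried by separated lists. Let $\nu'$ be the result of applying the kick rule to $\nu$, and suppose that $\nu'$ is carried by regular momenta. In the next three subsections we show that $V\psi$ has the classical limit $\nu'$.

### 2. Bethe transform of distant clusters

Fix sizes $\mathbf m$ and shapes $\mathbf d=(d_1,\dots,d_r)$ of those sizes. Let $h$ be a bounded family in $\ell^2(\mathbb Z^r)$. Assume that on its support the scaled positions $x_a=\epsilon(X_a-n_0)$ lie in a fixed compact subset of $\{x_1<\dots<x_r\}$. Define

$$|h,\mathbf d\rangle=\sum_{\mathbf X}h(\mathbf X)\,|X_1+d_1,\dots,X_r+d_r\rangle,\qquad \hat h(\mathbf k)=\sum_{\mathbf X}h(\mathbf X)e^{-i\mathbf k\cdot\mathbf X}.$$

Uniformly on compact sets of regular $\mathbf k'$, we have

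$$(\mathcal B|h,\mathbf d\rangle)_{\mathbf m'}(\mathbf k')=\sum_\alpha\overline{C^\alpha}\;\hat h(\boldsymbol\kappa^\alpha)\prod_a\overline{\Psi^{\alpha,a}(d_a)}+o(1).\tag{A1}$$

Here $\alpha$ assigns each droplet $b$ to a cluster $a$, subject to $\sum_{\alpha(b)=a}m'_b=m_a$. The function $\Psi^{\alpha,a}$ is the Bethe state of the droplets assigned to cluster $a$. The factor

$$C^\alpha=\prod_{\alpha(b)<\alpha(b')}\frac{C_{bb'}}{|C_{bb'}|}$$

is a phase.

To obtain (A1), insert (7). On the compact set all the coefficients are bounded, and the $|w_j|$ with $0<j<m'_b$ stay below a constant less than one. Suppose that a shuffle gives one droplet flips from two clusters. That droplet then has a gap of order $1/\epsilon$, so the term is $O(e^{-c/\epsilon})$ for some $c>0$. There are only $O(\epsilon^{-r})$ values of $\mathbf X$, so these terms vanish in the limit.

Every other shuffle consists of an assignment $\alpha$ and a shuffle within each cluster. Pairs of droplets in different clusters give $C^\alpha$. The sum within cluster $a$ gives $e^{i\kappa_a^\alpha X_a}\Psi^{\alpha,a}(d_a)$. Summing over $\mathbf X$ proves (A1).

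### 3. The state before a kick

Let $F=\mathcal B\psi$, so that $F_{\mathbf m}$ has measure $\mu_{\mathbf m}=r!\,\nu_{\mathbf m}$. Let $O_{\mathbf m}$ be the open set of separated lists with $x_1<\dots<x_r$. By symmetry under relabeling, $\sum_{\mathbf m}\mu_{\mathbf m}(O_{\mathbf m})=1$.

Choose continuous cutoffs $0\le\chi_{\mathbf m}\le1$ with compact support in $O_{\mathbf m}$, and a finite set $\mathcal D$ of shapes. Define

$$\tilde\psi=\sum_{\mathbf m}\sum_{d_a\in\mathcal D}|h_{\mathbf m,\mathbf d},\mathbf d\rangle,\qquad \hat h_{\mathbf m,\mathbf d}=\mathrm{Op}\Big(\chi_{\mathbf m}\,C^{\rm id}\prod_a\phi_{m_a,k_a}(d_a)\Big)F_{\mathbf m}.\tag{A2}$$

A further cutoff in $\mathbf x$, which changes $h$ by $o(1)$, ensures the support condition of the previous subsection. Put $Z_{\mathbf m}=\sum_{d_a\in\mathcal D}\prod_a|\phi_{m_a,k_a}(d_a)|^2\le1$.

For small $\epsilon$, a configuration in (A2) determines its clusters and their shapes. The terms of (A2) are therefore orthogonal, and (a) gives

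$$\|\tilde\psi\|^2\to\sum_{\mathbf m}\int\chi_{\mathbf m}^2Z_{\mathbf m}\,d\mu_{\mathbf m}.$$

Next we compute $\langle\tilde\psi,\psi\rangle=\langle\mathcal B\tilde\psi,F\rangle$. Up to an arbitrarily small error in norm, $F$ may be cut off to a compact set of separated lists, so (A1) applies.

If $\alpha$ is not one-to-one, then by (d) its term has a measure on which two positions coincide. By (b) it contributes nothing. The $r!$ bijections contribute equally, which cancels the weight $1/r!$, and their phases cancel those in (A2). Hence

$$\langle\tilde\psi,\psi\rangle\to\sum_{\mathbf m}\int\chi_{\mathbf m}Z_{\mathbf m}\,d\mu_{\mathbf m}.$$

Combining the two limits gives

$$\lim_{\epsilon\to0}\|\psi-\tilde\psi\|^2=\sum_{\mathbf m}\int_{O_{\mathbf m}}\big(1-2\chi_{\mathbf m}Z_{\mathbf m}+\chi_{\mathbf m}^2Z_{\mathbf m}\big)\,d\mu_{\mathbf m}.\tag{A3}$$

This tends to zero as $\chi_{\mathbf m}\uparrow1$ and $\mathcal D$ exhausts all shapes.

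The same calculation, with a continuous function of the positions inserted in $\|\tilde\psi\|^2$, gives the limiting distribution of the flips in $\psi$. It places $m_a$ flips at each $x_a$, with the law $\nu$.

### 4. The state after a kick

On $|h,\mathbf d\rangle$, the operator $V$ multiplies $h$ by

$$\prod_ae^{-im_ax_a^2/2\epsilon}\;e^{-ix_a|d_a|}\;\big(1+O(\epsilon)\big).\tag{A4}$$

By (c), the first factor shifts $k_a$ to $k_a-m_ax_a$. The second multiplies the symbol in (A2).

Now apply (A1) to $V\tilde\psi$, and fix $\mathbf m'$. For given $\mathbf m$ and $\alpha$, the sum over $d_a$ produces the amplitude (9) of droplet $a$, truncated to $\mathcal D$. Call it $A_a^{\mathcal D}$. The phases $C^{\rm id}$ and $C^\alpha$ do not depend on $\mathbf d$ and drop out. By (a), (c) and (d), the measure of this term on regular momenta is

$$\chi_{\mathbf m}^2\prod_a|A^{\mathcal D}_a|^2\;d\mu_{\mathbf m}(\mathbf x,\mathbf k),\tag{A5}$$

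where $x'_b=x_{\alpha(b)}$, and $\mathbf k'$ is integrated uniformly subject to $\kappa^\alpha_a=k_a-m_ax_a$.

Different terms do not interfere. Since $x_1<\dots<x_r$, the positions $\mathbf x'$ determine $\alpha$, and hence $\mathbf m$. The measures (A5) are therefore mutually singular, and by (b) they add.

Suppose that parent $a$ has $r'_a$ fragments. There are $r'!/\prod_ar'_a!$ ways to distribute the labels among the parents. The weight $1/r'!$ in (11) thus becomes $\prod_a1/r'_a!$, as the kick rule requires.

By (8), $A_a^{\mathcal D}$ has norm at most one, and it converges in norm to (9) as $\mathcal D$ grows. By dominated convergence, the sum of the measures (A5) tends to $\nu'$ when the cutoffs are removed.

Since $\mathcal BV$ is an isometry, (A3) now shows that every subsequential measure of $\mathcal BV\psi$ agrees with $\nu'$ on regular momenta. There $\nu'$ already has mass one, so nothing remains elsewhere. Thus $V\psi$ has the classical limit $\nu'$.

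Part (i) follows by induction on $t$. Admissibility gives separation before each kick. It also gives regularity after each kick, because the next flight does not change the momenta. The statement about flip positions follows from the previous subsection, since $V$ does not change their distribution.

### 5. Absence of coincidences

It remains to prove part (ii). Fix a *history* before kick $t$, meaning a record of which droplets split at which kicks and into which sizes. There are countably many histories.

At each splitting, take the momenta of all but one of the fragments as parameters. By the kick rule, the law of these parameters has a density. All positions and momenta are real-analytic functions of the parameters and of the initial point.

Separation fails just before kick $t$ only if one of the analytic functions

$$\sin\frac{k_a}2,\qquad x_a-x_b,\qquad(\lambda_a-\lambda_b)\sin\frac{k_a}2\sin\frac{k_b}2\tag{A6}$$

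vanishes, where $a\ne b$. The zero set of a nonzero analytic function has measure zero. By Fubini's theorem, it suffices to show that none of these functions vanishes identically when all the initial positions are zero.

For the last two functions, choose the labels so that $a$ was created no earlier than $b$. Give momentum zero to all initial droplets and all fragments created no later than $a$, with the following exception:

- If $a$ is an initial droplet, give it momentum $\pi+\delta$.
- If $a$ is a fragment, give it momentum $\pi+\delta$ and give one sibling momentum $\pi-\delta$. Choose $b$ as this sibling if it is one.

These values respect momentum conservation, because a droplet at $(x,k)=(0,0)$ stays there. Later splittings of other droplets do not affect $a$ or $b$.

The point $(0,\pi)$ is also fixed. With $y=\pi-k$, the map linearized about it is

$$x'=x+\frac K{[m]}\,y,\qquad y'=y+mx'.$$

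All the coefficients are positive. For small $\delta>0$, droplet $a$ therefore has small negative $x$ and $y$ just before kick $t$. Droplet $b$ is either at $(0,0)$ or has small positive $x$ and $y$. In both cases all three functions in (A6) are nonzero. This completes the proof. ∎

## Appendix B: Completeness of the Bethe states

Relations of the type (8) are known [8, 9]. We derive it here to fix the normalization and to obtain it for every $\kappa$. The method of shifting contours and collecting strings of residues follows Refs. [14]. Until the last subsection we assume $\Delta>1$.

Bethe's wavefunction

$$\Phi_\xi(n)=\sum_{\sigma\in S_M}\prod_{i<j}f(\xi_{\sigma i},\xi_{\sigma j})\prod_i\xi_{\sigma i}^{n_i}$$

is a symmetric Laurent polynomial in the $\xi_j$. It solves the eigenvalue equation for (1) with energy $J\sum_j[\Delta-(\xi_j+\xi_j^{-1})/2]$.

We use Theorem 2.1 of Tracy and Widom [15] at time zero. Choose their hopping rate $p$ so that $4p(1-p)\Delta^2=1$, and rescale their variables by $\sqrt{p/(1-p)}$. The theorem then states that

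$$\delta_{nn'}=\oint\Phi_\xi(n)\prod_{i<j}\frac1{f(\xi_i,\xi_j)}\prod_j\xi_j^{-n'_j}\frac{d\xi_j}{2\pi i\,\xi_j},\tag{B1}$$

where all the contours are one sufficiently small circle about zero.

### 1. Strings

Put $s=e^{-\eta}$, $q=s^2$ and $\xi=(z+s)/(1+sz)$. Then

$$f=\frac{z-qz'}{s(z-z')},\qquad\frac{d\xi}\xi=\frac{(1-q)\,dz}{(z+s)(1+sz)}.\tag{B2}$$

A *string* of length $m$ is the sequence $z_j=\zeta s^{2j-1-m}$, so that $z_{j+1}=qz_j$. We call $z_1$ its *head*. With

$$w_j=\frac{s^j\zeta+s^{m-j}}{1+s^m\zeta}$$

we have

$$z_j+s=s^{j-m}(1+s^m\zeta)\,w_{j-1},\qquad 1+sz_j=s^{j-m}(1+s^m\zeta)\,w_j.\tag{B3}$$

Hence $\xi_j=w_{j-1}/w_j$. For $|\zeta|=1$ these are the quantities (4), with $e^{ik}=w_0$ and $\lambda=\cot(\frac12\arg\zeta)/\tanh(\eta/2)$. Regular momenta thus give distinct $\zeta_a$, and by (B2) the factors in (6) are finite and nonzero.

For two strings the product of the factors (B2) telescopes to

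$$\frac1{C_{ab}C_{ba}}=\frac{(s^{m_b}\zeta_a-s^{m_a}\zeta_b)(s^{m_a}\zeta_a-s^{m_b}\zeta_b)}{(\zeta_a-s^{m_a+m_b}\zeta_b)(s^{m_a+m_b}\zeta_a-\zeta_b)}.\tag{B4}$$

Within a string, $f(\xi_{j+1},\xi_j)=0$ and $\prod_{i<j}f(\xi_i,\xi_j)=[m]!$, where $[m]!=[1][2]\cdots[m]$. Only shuffles therefore survive in $\Phi$, and

$$\Phi_\xi(n)=P(n)\prod_a\Big([m_a]!\prod_{j=1}^{m_a-1}w^{(a)}_j\Big).\tag{B5}$$

Here $P(n)$ is the sum over shuffles in (7), with the square roots in (5) omitted.

The function $P(n)$ is rational in the variables $w_0^{(a)}$. Its possible poles at coinciding roots are absent, because $\Phi$ is regular there. So $P(n)$ is a Laurent polynomial in these variables. In particular, (7) solves the eigenvalue equation, by continuity even where some $w_j$ vanishes.

### 2. Residues

In (B1), each $z_j$ runs over a small circle about $-s$. Expand the contours in the order $z_M,z_{M-1},\dots,z_1$ to circles about the origin, with distinct radii close to one.

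When $z_j$ moves, the poles at $-1/s$ and at $z_i/q$ with $i<j$ remain outside. The variables with larger index already form strings. A string $u,qu,\dots,q^{l-1}u$ contributes a factor proportional to $(z_j-u)/(z_j-q^lu)$. Thus $z_j$ either becomes a new head, or extends a string through a simple pole whose residue enters with a minus sign.

We obtain one term for each partition of the indices into strings. The indices decrease along each string.

To evaluate these terms, write

$$\prod_{i<j}\frac1{f(\xi_i,\xi_j)}\prod_j\xi_j^{-n'_j}=D\,G,\qquad D=\prod_{i\ne j}\frac1{f(\xi_i,\xi_j)},\qquad G=\prod_{i<j}f(\xi_j,\xi_i)\prod_j\xi_j^{-n'_j}.$$

The poles that were crossed lie in the symmetric factor $D$. Its residue is a product of (B4) over pairs of strings and of one factor for each string.

For a single string, Cauchy's determinant formula gives $D=\det[(1-q)z_i/(z_i-qz_j)]$. Only the cyclic permutation contains all $m-1$ poles, and its sign cancels the $m-1$ minus signs. The factor for one string is therefore

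$$\frac{(1-q)^m\,\zeta^m}{1-q^m}\,\frac{d\zeta}{2\pi i\,\zeta}.\tag{B6}$$

We next make the radii equal. Collect the terms that have the same head indices and the same string lengths. Their sum contains $G$ symmetrized over all variables other than the heads, because $G$ vanishes when a string is out of order. There are three kinds of possible pole:

- Poles between two variables that are not heads are removed by the symmetrization.
- Poles between a head and any other variable that is not a head are far from the contours.
- The simple pole between two heads is canceled by a zero of (B4).

All the heads may thus be placed on the unit circle.

Summing over the head indices now symmetrizes $G$ completely. Since $f(1/\xi,1/\xi')=f(\xi',\xi)$, the result is $\Phi_{1/\xi}(n')$. Labeling the $r$ strings introduces a factor $1/r!$.

### 3. Real momenta

The contours are now $|\zeta_a|=s^{m_a-1}$. Deform them through $|\zeta_a|=s^{\tau(m_a-1)}$, with $\tau$ decreasing from 1 to 0. This meets neither the poles of (B4) nor the points $\zeta_a=-s^{\pm m_a}$.

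By (B2) and (B3), the measure has double poles at $w_j=0$ for $0<j<m$. They are canceled by (B5) and by its counterpart for $\Phi_{1/\xi}$, whose strings have $w_{m-j}/w_0$ in place of $w_j$. So no further residues appear.

On $|\zeta_a|=1$, the inverses of the roots of a string are their complex conjugates in reverse order. Hence $\Phi_{1/\xi}=\overline{\Phi_\xi}$ and $C_{ba}=\overline{C_{ab}}$.

For each string, the product of (B6), the measure (B2) and $[m]!^2$ is

$$\frac{\zeta^m\prod_{l=1}^m(1-q^l)^2}{(1-q^m)(1+s^m\zeta)^{2m}\,w_0\prod_{j=1}^{m-1}w_j^2}\,\frac{d\zeta}{2\pi i\,\zeta}=\prod_{j=1}^{m-1}\frac{1-|w_j|^2}{|w_j|^2}\;\frac{dk}{2\pi}.\tag{B7}$$

To check this equality, put $L=|1+s^m\zeta|^2$ and use

$$L=\frac{(1+s^m\zeta)^2w_0}{\zeta},\qquad\overline{w_j}=\frac{w_{m-j}}{w_0},\qquad1-|w_j|^2=\frac{(1-q^j)(1-q^{m-j})}{L},\qquad dk=\frac{1-q^m}{L}\,\frac{d\zeta}{i\zeta}.$$

Combining (B4), (B5) and (B7) gives

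$$\delta_{nn'}=\sum_{\mathbf m}\frac1{r!}\int\Psi_{\mathbf m,\mathbf k}(n)\,\overline{\Psi_{\mathbf m,\mathbf k}(n')},\tag{B8}$$

with an integrand that is continuous in all the momenta.

Now take $n=X+d$ and $n'=d'$. Equation (B8) shows that the left side of (8), as a function of $\kappa$, has the Fourier coefficients $\delta_{X0}\delta_{dd'}$. This function is continuous, so (8) holds for every $\kappa$.

### 4. The isotropic chain

At $\Delta=1$ the roots are $\xi_j=(v_j+i)/(v_j-i)$, with $v_j=\lambda+i(m+1-2j)$, and $f=(v-v'+2i)/(v-v')$. The factors in (6) are again finite and nonzero at regular momenta. So (7) is continuous there as $\Delta\downarrow1$.

For fixed $n$, the functions $P(n)$ are Laurent polynomials of bounded degree which converge on an open set of momenta. They are therefore uniformly bounded as $\Delta\downarrow1$. Moreover, (B4) gives

$$|C_{ab}|^{-2}=1-\frac{(1-q^{m_a})(1-q^{m_b})}{|\zeta_a-s^{m_a+m_b}\zeta_b|^2}\le1.$$

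Hence $\Psi_{\mathbf m,\mathbf k}(n)$ is uniformly bounded.

For $r\ge2$, regular momenta have full measure at each fixed $\kappa$, because each $\lambda_a$ is strictly decreasing in $k_a$ between its poles. For $r=1$, the function (5) is continuous in $\Delta$ at every $k$. Dominated convergence now gives (8) at $\Delta=1$, and the eigenvalue equation passes to the limit pointwise.

## References

[1] G. Casati, B. V. Chirikov, F. M. Izrailev and J. Ford, Lect. Notes Phys. **93**, 334 (1979).

[2] G. Benenti, G. Casati, J. Gong and Z. Zou, arXiv:2604.12316 (2026).

[3] T. Boness, S. Bose and T. S. Monteiro, Phys. Rev. Lett. **96**, 187201 (2006).

[4] T. Boness, K. Kudo and T. S. Monteiro, *Doubly excited ferromagnetic spin-chain as a pair of coupled kicked rotors*, arXiv:0810.0454 (2008).

[5] K. Kudo, T. Boness and T. S. Monteiro, *Control of bound-pair transport by periodic driving*, arXiv:0904.2614 (2009).

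[6] M. Ganahl, E. Rabel, F. H. L. Essler and H. G. Evertz, arXiv:1112.3355 (2011); R. Vlijm *et al.*, arXiv:1507.08624 (2015).

[7] T. Fukuhara *et al.*, Nature **502**, 76 (2013).

[8] D. Babbitt and L. Thomas, Commun. Math. Phys. **54**, 255 (1977).

[9] D. Babbitt and E. Gutkin, Lett. Math. Phys. **20**, 91 (1990).

[10] P. Gérard, P. A. Markowich, N. J. Mauser and F. Poupaud, Commun. Pure Appl. Math. **50**, 323 (1997); M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[11] C. Lasser and S. Teufel, Commun. Pure Appl. Math. **58**, 1188 (2005).

[12] H. Bethe, Z. Phys. **71**, 205 (1931); B. Nachtergaele, W. Spitzer and S. Starr, arXiv:math-ph/0508049 (2005).

[13] J. Bourgain, Ann. Math. **156**, 249 (2002); for a nearest-neighbor version of the rotor problem, Y. Shi and L. Wen, arXiv:2611.18320 (2026).

[14] G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997); A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Commun. Math. Phys. **339**, 1167 (2015).

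[15] C. A. Tracy and H. Widom, Commun. Math. Phys. **279**, 815 (2008); erratum **304**, 875 (2011); arXiv:0704.2633.
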